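\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}
\newtheorem*{definition*}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\pind}{i}
\DeclareMathOperator{\pres}{r}

\keywords{Principal series, Mackey formula, Hecke algebras, finite commutative rings}
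\subjclass[2020]{Primary 20G05; Secondary 20C08, 20C15, 20C33.}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Crisp, Meir and Onn that describe the intertwining operators between principal series representations of $\GL_n$ over an arbitrary finite commutative ring.
\end{abstract}

\title[Intertwining the principal series over finite rings]{A short proof of the intertwining theorems for the principal series of $\GL_n$ over finite commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
Over a finite field, the intertwining operators between principal series representations of $G=\GL_n$ are governed by the symmetric group; this goes back to Steinberg \cite{Steinberg} and Green \cite{Green}. Crisp, Meir and Onn \cite{CMO2} showed that the same is true over every finite commutative ring, provided that the idempotent $e_U$ of Harish-Chandra induction is replaced by the product $e_Ue_V$ of the idempotents of two opposite unipotent subgroups. In this paper we give a short proof of their two main theorems.

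The induction functor in question was introduced in \cite{CMO1}, following Dat \cite{Dat}, and the theorems of \cite{CMO2} are used in \cite{CMO3} to construct Hopf algebras of representations. To our knowledge the original proof is the only one in the literature. It analyses the bimodule $e_Ue_V\C[G]e_Ue_V$ one Bruhat cell at a time. Its hardest step shows that the contributions of different cells are independent, by an inner product calculation which draws on the structure theory of pairs of projections \cite{Halmos}, on a bimodule isomorphism due to Dat, and on an inductive argument with BN-pairs. The endomorphism algebras are then found by induction in stages.

We need none of these tools. The main observation is that if the leftmost idempotent is dropped, then the resulting space $e_V\C[G]e_Ue_V$ is stable under the involution $g\mapsto g^{-1}$. It follows at once that dropping the idempotent loses no information. Independence can now be read off from supports: the space is spanned by the elements $e_Ve_Uxe_V$ with $x$ monomial, and their coefficients at the monomial matrices form a triangular array. These facts make up Proposition~\ref{prop:key}, which gives the first theorem. The same proposition shows that an Iwahori--Hecke algebra acts faithfully on each induced representation by right multiplication, and this gives the second.

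\subsection*{Notation and definitions.}
We keep the notation of \cite{CMO2}. Fix a finite commutative ring $R$ with identity, and put $G=\GL_n(R)$. The diagonal, upper unitriangular and lower unitriangular subgroups of $G$ are called $L$, $U$ and $V$. The ring $R$ is a product $R_1\times\cdots\times R_m$ of local rings \cite[Theorem VI.2]{McDonald}, so that $G=\prod_j\GL_n(R_j)$. We let $W\cong (S_n)^m$ be the product of the groups of permutation matrices in these factors, and we put $N=WL$. For a representation $\chi$ of $L$ and $w\in W$, define $(w^*\chi)(l)=\chi(w^{-1}lw)$, and let $W_\chi$ be the group of those $w$ for which $w^*\chi\cong\chi$.

Write $A=\C[G]$. A subgroup $J\subseteq G$ determines an idempotent $e_J=|J|^{-1}\sum_{g\in J}g$, and a character $\chi:L\to\C^\times$ determines an idempotent $e_\chi=|L|^{-1}\sum_{l\in L}\chi(l)^{-1}l$. Both $e_U$ and $e_V$ commute with $\C[L]$, so the formulas
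\[
\pind X=Ae_Ue_V\otimes_{\C[L]}X,\qquad \pres Y=e_Ue_VA\otimes_A Y
\]
define functors $\pind:\Rep(L)\to\Rep(G)$ and $\pres:\Rep(G)\to\Rep(L)$ between the categories of complex representations.

\begin{definition*}
The \emph{principal series} of $G$ consists of the irreducible constituents of the representations $\pind X$, for $X\in\Rep(L)$.
\end{definition*}

\section{Main results}
The following three statements are the main results of \cite{CMO2}. We prove them in their original generality.

\begin{theorem}\label{thm:mackey}
The functors $\pres\pind$ and $\bigoplus_{w\in W}w^*$ on $\Rep(L)$ are naturally isomorphic. For all irreducible representations $\chi$ and $\sigma$ of $L$,
\[
\dim_\C\Hom_G(\pind\chi,\pind\sigma)=\#\{w\in W\mid w^*\chi=\sigma\}.
\]
\end{theorem}

\begin{theorem}\label{thm:end}
If $\chi$ is an irreducible representation of $L$, then the algebras $\End_G(\pind\chi)$ and $\C[W_\chi]$ are isomorphic.
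\end{theorem}

Let $P_k(n)$ be the number of $k$-tuples of partitions whose sizes add up to $n$.

\begin{corollary}\label{cor:count}
Up to isomorphism, the number of representations in the principal series of $G$ is $\prod_{j=1}^m P_{k_j}(n)$, where $k_j=|R_j^\times|$.
\end{corollary}

\begin{remarks*}\quad
\begin{enumerate}[(1)]
\item Beyond the basic representation theory of finite groups, we quote two classical facts about a finite field $\kk$, both of which are also used in \cite{CMO2}. Let $B$ be the lower triangular subgroup of $\GL_d(\kk)$. The first fact is the Bruhat decomposition: the permutation matrices represent the double cosets $B\backslash\GL_d(\kk)/B$ \cite[(65.4)]{CR}. The second, due to Iwahori and Tits, is that the algebra $e_B\C[\GL_d(\kk)]e_B$ is isomorphic to $\C[S_d]$ \cite[\S\S 67--68]{CR}. It is needed only for Theorem~\ref{thm:end} and the corollary. No result of \cite{CMO1,CMO2,Dat} is assumed.
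\item Several ideas below come from earlier work. The identity \eqref{eq:insert} occurs in the proofs of \cite[Lemme 2.9]{Dat} and \cite[Lemma 8]{CMO2}, and the computation \eqref{eq:span} is a shorter relative of the spanning argument in \cite[Proposition 10]{CMO2}. Proposition~\ref{prop:G}(d) is an elementary form of the familiar fact that opposite Bruhat cells meet only when their labels are comparable in the Bruhat order; it takes over the role of \cite[Proposition 5(f)]{CMO2}. For Theorem~\ref{thm:end} we follow \cite{CMO2} in reducing to the residue field by a determinant twist and in ending with a dimension count. Comparison with the Hecke algebra of a block subgroup is also a standard method for $p$-adic groups; see \cite{Howe-Moy}.
\end{enumerate}
\end{remarks*}

\section{Proofs}
As in \cite{CMO2}, we may treat the local factors of $R$ separately.

\begin{lemma}\label{lem:local}
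It suffices to prove Theorems~\ref{thm:mackey} and~\ref{thm:end} and Corollary~\ref{cor:count} when $R$ is local.
\end{lemma}

\begin{proof}
The groups $G$, $L$, $U$, $V$ and $W$ are the products of their counterparts over the $R_j$. Hence the bimodules that represent $\pind$, $\pres$ and $\bigoplus_w w^*$ are the tensor products of their counterparts. An irreducible representation of $L$ is an external tensor product $\chi=\bigotimes_j\chi^{(j)}$, with $\pind\chi\cong\bigotimes_j\pind\chi^{(j)}$ and $W_\chi=\prod_jW_{\chi^{(j)}}$. Intertwining spaces and irreducible constituents of external tensor products are computed factor by factor.
\end{proof}

\textbf{For the rest of the paper $R$ is local}, with maximal ideal $\mm$ and residue field $\kk$. Thus $W$ and $N$ are the groups of permutation and monomial matrices. We put $U^w=w^{-1}Uw$, and we let $w_0\in W$ be the antidiagonal permutation matrix, so that $w_0^2=1$ and $w_0Uw_0=V$. For $x\in N$, let $x_i$ be the nonzero entry in row $i$, and let $c_i(x)$ be the column in which it lies. The sequences $c(x)=(c_1(x),\ldots,c_n(x))$ are ordered lexicographically.

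We begin with the facts about matrices that will be needed.

\begin{proposition}\label{prop:G}\quad
\begin{enumerate}[\rm(a)]
\item $U^w=(U^w\cap U)(U^w\cap V)=(U^w\cap V)(U^w\cap U)$ for each $w\in W$.
\item A matrix lies in $VLU$ if and only if its leading principal minors are units. For a matrix in $VU$ these minors are all equal to $1$.
\item For each $g\in G$ there is a $w\in W$ such that $gU\subseteq VLUw$.
\item If $x,y\in N$ are distinct and $y\in VUxV$, then $c(y)>c(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The two subgroups of $U^w$ meet trivially. Each free matrix entry of $U^w$ lies either above or below the diagonal, so the product of their orders is $|U^w|$.

(b) This is Gaussian elimination. Multiplying by $V$ on the left or by $U$ on the right preserves the leading principal minors. If these minors are units, then so are the successive pivots.

(c) By the Bruhat decomposition, translated by $w_0$, the reduction of $g$ modulo $\mm$ lies in the subset $VwLU$ of $\GL_n(\kk)$ for some $w\in W$. By (a), the reduction of $gUw^{-1}$ is then contained in the subset $VL(wUw^{-1})\subseteq VLU$ of $\GL_n(\kk)$. Since $R$ is local, (b) shows that membership of $VLU$ can be tested modulo $\mm$.

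(d) Choose $v\in V$ with $yvx^{-1}\in VU$, and let row $p$ be the first in which $x$ and $y$ differ. The $(i,j)$ entry of $yvx^{-1}$ is $y_i\,v_{c_i(y),c_j(x)}\,x_j^{-1}$, so (b) gives
\[
1=y_px_p^{-1}D,\qquad\text{where}\quad D=\det\big(v_{c_i(y),c_j(x)}\big)_{i,j\leq p}.
\]
As $D\neq0$ and $v$ is lower triangular, there is a permutation $\tau\in S_p$ with $c_i(y)\geq c_{\tau(i)}(x)$ for all $i\leq p$. Summing over $i$ and cancelling the terms from the first $p-1$ rows, we get $c_p(y)\geq c_p(x)$. If equality held, then $D$ would be a principal minor of $v$. This would give $D=1$ and $y_p=x_p$, contrary to the choice of $p$.
\end{proof}

Let $*$ be the conjugate-linear anti-involution of $A$ with $g^*=g^{-1}$. It fixes $e_U$ and $e_V$. The coefficient of $1$ in $b^*b$ is the sum of the squared absolute values of the coefficients of $b$, so $b^*b=0$ only when $b=0$. Both theorems will be deduced from the next proposition.

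\begin{proposition}\label{prop:key}
We have $e_VAe_Ue_V=e_Ve_UAe_V$, and the map $h\mapsto e_Ve_Uhe_V$ is an isomorphism of $\C[L]$-bimodules from $\C[N]$ onto this space.
\end{proposition}

\begin{proof}
For each $w\in W$, Proposition~\ref{prop:G}(a) gives $e_{U^w}=e_{U^w\cap U}\,e_{U^w\cap V}$, whence
\begin{equation}\label{eq:insert}
e_Ue_V=e_Ue_{U^w}e_V.
\end{equation}
Given $g\in G$, choose $w$ as in Proposition~\ref{prop:G}(c). Then $ge_U$ is a linear combination of elements $vluw$ with $v\in V$, $l\in L$ and $u\in U$. By \eqref{eq:insert}, $e_Vge_Ue_V$ is therefore a linear combination of the elements
\begin{equation}\label{eq:span}
e_V(vluw)e_{U^w}e_V=e_V\,lu\,e_U\,w\,e_V=e_Ve_U\,lw\,e_V.
\end{equation}
Writing $S=e_VAe_Ue_V$, we have shown that
\[
S\subseteq e_Ve_U\C[N]e_V\subseteq e_Ve_UAe_V=S^*.
\]
Applying $*$ gives $S^*\subseteq S$, so these spaces are all equal.

Our map is a bimodule map because $e_U$ and $e_V$ commute with $L$, and it remains to check that it is injective. Let $h=\sum_{x\in N}h_xx$ be nonzero, and choose $y$ with $h_y\neq0$ and $c(y)$ as small as possible. The element $e_Ve_Uxe_V$ is supported on $VUxV$, where its coefficients are positive. By Proposition~\ref{prop:G}(d), the only $x$ with $h_x\neq0$ and $y\in VUxV$ is $x=y$. So the coefficient of $y$ in $e_Ve_Uhe_V$ is a positive multiple of $h_y$, and is not zero.
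\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mackey}]
Left multiplication by $e_U$ is injective on $e_Ve_UA$: if $b=e_Ve_Ub'$ and $e_Ub=0$, then $b^*b=(b')^*e_Ub=0$. By Proposition~\ref{prop:key} the space $e_VAe_Ue_V$ lies in $e_Ve_UA$, and so we have isomorphisms of $\C[L]$-bimodules
\begin{equation}\label{eq:bimodule}
\C[N]\cong e_VAe_Ue_V\cong e_Ue_VAe_Ue_V.
\end{equation}
As $A$ is semisimple, the last bimodule is isomorphic to $e_Ue_VA\otimes_AAe_Ue_V$, which represents $\pres\pind$. The first is $\bigoplus_{w\in W}w\C[L]$, which represents $\bigoplus_w w^*$. This proves the first assertion.

For the second, note that $\pind\chi\cong Aa$, where $a=e_Ue_Ve_\chi$. Every $G$-map $Aa\to Y$ extends to $A$, so evaluation at $a$ identifies $\Hom_G(Aa,Y)$ with $aY$. Together with \eqref{eq:bimodule} this gives
\[
\Hom_G(\pind\chi,\pind\sigma)\cong e_\chi e_Ue_VAe_Ue_Ve_\sigma\cong e_\chi\C[N]e_\sigma=\bigoplus_{w\in W}\C\,e_\chi e_{w^*\sigma}w.
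\]
The summand indexed by $w$ is nonzero exactly when $(w^{-1})^*\chi=\sigma$.
\end{proof}

We turn to Theorem~\ref{thm:end}. If $\sigma=w^*\chi$, then by Theorem~\ref{thm:mackey} the characters of $\pind\chi$ and $\pind\sigma$ have inner product $|W_\chi|$ with themselves and with each other. Their difference thus has norm zero, and
\begin{equation}\label{eq:invariance}
\pind\chi\cong\pind(w^*\chi)\qquad\text{for all }w\in W.
\end{equation}
Since conjugate characters have conjugate stabilisers, we may assume that $\chi=\chi_1^{\otimes n_1}\otimes\cdots\otimes\chi_k^{\otimes n_k}$ for distinct characters $\chi_j$ of $R^\times$. Then $W_\chi=\prod_jS_{n_j}$.

Let $Q\subseteq G$ be the group of block lower triangular matrices $g$ with diagonal blocks $g_1,\ldots,g_k$ of sizes $n_1,\ldots,n_k$. The formula $\psi(g)=\prod_j\chi_j(\det g_j)$ extends $\chi$ to a character of $Q$. Reducing the diagonal blocks modulo $\mm$ gives a surjection $\rho:Q\to\prod_j\GL_{n_j}(\kk)$. Let $K$ be the preimage under $\rho$ of the lower triangular subgroup, and put
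\[
f=|K|^{-1}\sum_{g\in K}\psi(g)^{-1}g,\qquad H=f\,\C[Q]f.
\]

\begin{lemma}\label{lem:hecke}
The algebra $H$ is isomorphic to $\C[W_\chi]$, and has a basis consisting of the elements $T_w=fwf$ for $w\in W_\chi$. Moreover $e_Uf=e_Ue_Ve_\chi$ and $T_w=fwe_V$.
\end{lemma}

\begin{proof}
The automorphism $g\mapsto\psi(g)g$ of $\C[Q]$ carries $f$ to $e_K$, and $T_w$ to $\psi(w)e_Kwe_K$. Since $\ker\rho\subseteq K$, the map $\rho$ identifies $e_K\C[Q]e_K$ with $\bigotimes_je_{B_j}\C[\GL_{n_j}(\kk)]e_{B_j}$, where $B_j$ is the lower triangular subgroup of $\GL_{n_j}(\kk)$. The first sentence now follows from the Iwahori--Tits theorem and the Bruhat decomposition.

The elements of $K$ are lower triangular modulo $\mm$, so $K\subseteq VLU$ by Proposition~\ref{prop:G}(b). As $VL\subseteq K$, we get $K=VL(U\cap K)$, and on taking inverses $K=(U\cap K)LV$, with uniqueness of the factors. The character $\psi$ is trivial on $U\cap K$ and on $V$, so
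\[
f=e_{U\cap K}\,e_\chi e_V,
\]
and $e_Uf=e_Ue_Ve_\chi$. Finally, $U\cap K$ lies in $\ker\rho\cap\ker\psi$. This is a normal subgroup of $Q$ whose elements fix $f$ under multiplication, so $fwe_{U\cap K}=fw$ for $w\in W_\chi$. Since $w$ commutes with $e_\chi$ and $fe_\chi=f$, we obtain $fwf=fwe_\chi e_V=fwe_V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:end}]
Recall that $\pind\chi\cong Aa$, where $a=e_Ue_Ve_\chi$. Lemma~\ref{lem:hecke} shows that $af=a$, and that for $w\in W_\chi$
\begin{equation}\label{eq:action}
aT_w=awe_V=w_0\cdot e_Ve_U(w_0e_\chi w)e_V.
\end{equation}
By the first part of Proposition~\ref{prop:key}, this element lies in $Ae_Ue_V$. Since $T_we_\chi=T_w$, it lies in $Aa$. Thus right multiplication by $H$ preserves $Aa$, and defines an algebra homomorphism
\[
H^{\mathrm{op}}\to\End_G(Aa).
\]
The elements $w_0e_\chi w\in\C[N]$ are supported on distinct cosets of $L$, so the elements \eqref{eq:action} are linearly independent, by the second part of Proposition~\ref{prop:key}. The homomorphism is therefore injective. Its target has dimension $|W_\chi|$ by Theorem~\ref{thm:mackey}, so it is an isomorphism. Finally, $H^{\mathrm{op}}\cong\C[W_\chi]^{\mathrm{op}}\cong\C[W_\chi]$.
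\end{proof}

\begin{remark*}
The proof identifies $\End_G(\pind\chi)$ with the Iwahori--Hecke algebra $H^{\mathrm{op}}$ without any auxiliary choices, for $\chi$ ordered as above. The standard basis acts by the explicit formula \eqref{eq:action}.
\end{remark*}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Let $k=|R^\times|$, and list all the characters of $R^\times$. The $W$-orbit of a character $\chi$ of $L$ is specified by the multiplicities $n_1,\ldots,n_k\geq0$ with which they occur in $\chi$, subject to $\sum_jn_j=n$. By \eqref{eq:invariance} the representation $\pind\chi$ depends only on this orbit, and by Theorem~\ref{thm:mackey} distinct orbits give representations with no common constituent. By Theorem~\ref{thm:end}, the distinct irreducible constituents of $\pind\chi$ correspond to the irreducible representations of $\prod_jS_{n_j}$, hence to the $k$-tuples of partitions of sizes $n_1,\ldots,n_k$. Summing over the orbits gives $P_k(n)$.
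\end{proof}

\end{document}
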